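# A short proof that anisotropic nonlocal means is nearly minimax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maleki, Narayan and Baraniuk gave the risk bound $O(\sigma^{4/3}|\log\sigma|^{4/3})$ for anisotropic nonlocal means on images with a smooth edge, both with and without an oracle for the edge direction. We prove both bounds at once, from first principles, in three short steps. The original argument tacitly assumes that both sides of the edge have area bounded below. In a separate section we show that this assumption is needed without the oracle and can be dropped with it.

## 1. Setting and results

### The model

Let $S=[0,1]^2$. Let $h:\mathbb R\to\mathbb R$ satisfy $|h'|\le1$, with $h'$ being $C$-Lipschitz. Put
$$g(s)=s_2-h(s_1),\qquad f=\mathbf 1_{\{g<0\}}.$$
These images form the Horizon class $H^2(C)$. A point is *white* if $f=1$ and *black* if $f=0$. The white and black parts of $S$ are the two *phases*, and $a(f)$ is the smaller of their areas.

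We observe $dY=f\,ds+\sigma\,dW$, where $dW$ is white noise. The risk is $R(f,\hat f)=\mathbb E\int_S(\hat f-f)^2$.

### The estimators of [1]

Put
$$L=|\log\sigma|,\qquad \ell=2(\sigma L)^{2/3},\qquad \tau=2/\sqrt L .$$
The *patch* $P_\theta$ is the rectangle of points
$$z=x(\cos\theta,\sin\theta)+y(-\sin\theta,\cos\theta),\qquad |x|\le \ell/2,\quad |y|\le\ell^2/2 .$$
It lies in the disc $|z|\le\ell$. Cut it into $N=n_\ell n_s$ congruent cells, with $n_\ell$ along the long side. We allow any $L^2\le N\le 9L^2$. This covers both $N=\lceil L^2\rceil$, the definition in [1], and $N=8L^2$, the value used in its proofs. Let $Q_0$ be the central cell. If $n_\ell$ or $n_s$ is even, take any cell touching the centre.

Write $Y_Q=|Q|^{-1}\int_Q dY$. A cell average has variance
$$v=N\sigma^2/\ell^3=N/(8L^2)\in[1/8,\,9/8].$$
With $m=N-1$, the distance between the patches at $t$ and $s$ is
$$d_\theta^2(t,s)=\frac1m\sum_{Q\ne Q_0}(Y_{t+Q}-Y_{s+Q})^2,$$
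summed over the cells of $P_\theta$. Given a nonrandom set of angles $\Theta(t)$, define
$$w(s)=\mathbf 1\Big\{\min_{\theta\in\Theta(t)}d^2_\theta(t,s)\le 2v+\tau\Big\},\qquad 
\hat f(t)=\frac{\int_S w(s)X(s)\,ds}{\int_S w(s)\,ds},\qquad X(s)=Y_{s+Q_0}.$$
As in [1], $\hat f$ is clipped to $[0,1]$. We set $0/0=0$. There are two estimators.

* The **oracle** estimator $\hat f^O$ uses the single angle $\arctan h'(t_1)$.
* The **discrete-angle** estimator $\hat f^D$ uses the multiples of $\sigma^{2/3}$ in $[0,\pi)$. The cell defining $X$ may have any fixed orientation.

Like the proofs in [1], these formulas treat every patch as complete, so they use $Y$ on a thin collar around $S$. Section 3.3 treats data on $S$ alone.

### What was known

The minimax rate on $H^2(C)$ is $\sigma^{4/3}$ (Korostelev and Tsybakov [2]), and Donoho's wedgelets [3] nearly attain it. The nonlocal means of Buades, Coll and Morel [4], with square patches, has rate only $\sigma$ up to logarithms [5]; see also [6].

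Maleki, Narayan and Baraniuk state that $\hat f^O$ and $\hat f^D$ have risk $O(\sigma^{4/3}L^{4/3})$ on $H^2(C)$ [1, Theorems 2 and 4]. Theirs is the only proof I know. It uses eight lemmas, seven regions, seven cases and three conditioning events. Its Lemma 4 divides by the area of a phase and treats that area as a constant.

### What is new

Throughout, $\sigma$ is sufficiently small and $\lesssim$ hides constants depending only on $C$. The main contribution is the proof of the following theorem.

**Theorem 1.** *Suppose each $\Theta(t)$ has at most $1/\sigma$ elements, one of them within $\ell$ of $\arctan h'(t_1)$ modulo $\pi$. Then for every $f\in H^2(C)$,*
$$R(f,\hat f)\lesssim \frac{\sigma^{4/3}|\log\sigma|^{4/3}}{a(f)}.$$
*In particular, this holds for $\hat f^O$ and $\hat f^D$.*

This is the theorem of [1], with the same estimators, parameters and power of the logarithm. The dependence on $a(f)$ is now explicit. The next two results settle whether that dependence is real. In both we take $n_\ell\ge n_s$, as in [1].

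**Proposition 2.** *For $N=\lceil L^2\rceil$ and $h\equiv\ell/L$, we have $R(f,\hat f^D)\gtrsim\sigma^{2/3}L^{-1/3}$.*

So Theorem 4 of [1] is false if read as a supremum with no restriction on $a(f)$. No proof can simply drop the tacit assumption.

**Proposition 3.** *The bound $R(f,\hat f^O)\lesssim\sigma^{4/3}L^{4/3}$ holds on all of $H^2(C)$, with no factor $1/a(f)$.*

**Credit.** The geometric facts (i) and (ii) below appear in [1, Lemmas 7 and 8]. Comparing the estimator with an average over the true phase is an idea present in [1] and [6]. The tail bound in Step 1 is standard (compare [7, Lemma 8.1]), and we derive it. The simplification comes from the deterministic inequality (5). It reduces the risk to the error probability of a single weight, so no conditioning is needed and the dependence between weights and data plays no role.

## 2. Proof of Theorem 1

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

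### Step 1. One comparison

Suppose $t+P_\theta$ and $s+P_\theta$ are disjoint. Then the $m$ differences in $d^2=d^2_\theta(t,s)$ are independent Gaussians of variance $2v$. Let $\rho\in[0,1]$ be the noise-free value of $d^2$, and let $\Delta=|\rho-\tau|$. Say that the comparison *errs* if exactly one of $d^2\le 2v+\tau$ and $\rho\le\tau$ holds.

For $u=4v\lambda\in(-1,1)$, the Gaussian integral gives
$$\log\mathbb E\,e^{\lambda m(d^2-2v-\rho)}=\frac m2\big(-\log(1-u)-u\big)+\frac{m\rho\lambda u}{1-u}\le\frac{4mv(v+\rho)\lambda^2}{1-|u|}.$$
Chernoff's bound with $\lambda=\pm\Delta/(4v(2v+2\rho+\Delta))$ yields
$$\mathbb P(\text{err})\le\exp\Big(-\frac{m\Delta^2}{8v(2v+2\rho+\Delta)}\Big).\tag{1}$$
If $\rho=0$, the fraction is $(2-o(1))L/v$, and $2/v\ge16/9>5/3$. If $\rho\ge1/5$, it is at least a constant times $L^2$. Hence
$$\mathbb P(\text{err})\le\sigma^{5/3}\ \text{ if }\rho=0,\qquad \mathbb P(\text{err})\le\sigma^{4}\ \text{ if }\rho\ge1/5.\tag{2}$$

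### Step 2. One weight

For any point $s$, and $z\in P_\theta$ with long coordinate $x$, Taylor's formula gives
$$g(s+z)=g(s)+kx+r,\qquad k=\sin\theta-h'(s_1)\cos\theta,\qquad |r|\le(C+1)\ell^2.\tag{3}$$
Put $\kappa=(C+2)\ell^2$ and fix $t\in S$ with $|g(t)|>\kappa$. Applying (3) at $t$ shows two things.

**(i)** For every $\theta$, half of $t+P_\theta$ has the colour of $t$. Take the half on which $kx\,g(t)\ge0$.

**(ii)** For some $\theta\in\Theta(t)$, all of $t+P_\theta$ has the colour of $t$. Take the angle in the hypothesis, for which $|k|\le\sqrt2\,\ell$ and so $|kx|\le\ell^2$.

Let $A$ be the phase containing $t$, and let
$$B=\{s\in S:\ |g(s)|\le2\ell\ \text{ or }\ |s-t|\le2\ell\},\qquad |B|\lesssim\ell .$$
If $s\in S\setminus B$, every patch at $s$ has the single colour $f(s)$, since $g$ is $\sqrt2$-Lipschitz. It is also disjoint from every patch at $t$.

If moreover $s\in A$, then $\rho=0$ for the angle in (ii). If instead $s\notin A$, then by (i) the $m$ noise-free differences have absolute sum at least $N/2-1$, at every angle. By Cauchy–Schwarz, $\rho\ge((N/2-1)/m)^2\ge1/5$. So (2), with a union bound over the angles in the second case, gives
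$$\mathbb P\big(w(s)\ne\mathbf 1_A(s)\big)\le\sigma^{5/3}\qquad(s\in S\setminus B).\tag{4}$$

### Step 3. The average

Put $c=f(t)$, $\xi=X-c$ and $e=|\hat f(t)-c|$. Clipping ensures that $e\le1$ and $e\int_S w\le|\int_S w\xi|$. Multiplying $|A|\le\int_S w+\int_A(1-w)$ by $e$ gives
$$|A|\,e\ \le\ \Big|\int_S w\xi\Big|+\int_A(1-w)\ \le\ \Big|\int_A\xi\Big|+\int_S|w-\mathbf 1_A|\,(1+|\xi|).\tag{5}$$

Each $\xi(s)$ is Gaussian with bounded mean and variance. On $A\setminus B$ these variables are centred, and they are independent at distances greater than $2\ell$. So $\int_{A\setminus B}\xi$ has second moment at most $4\pi\ell^2v$, and
$$\Big\|\int_A\xi\Big\|_2\lesssim|B|+\ell\lesssim\ell.$$
For the last term of (5), use Minkowski's inequality, Hölder's inequality with $\frac12=\frac25+\frac1{10}$, and (4):
$$\Big\|\int_S|w-\mathbf 1_A|(1+|\xi|)\Big\|_2\le\int_S\mathbb P\big(w(s)\ne\mathbf 1_A(s)\big)^{2/5}\,\big\|1+|\xi(s)|\big\|_{10}\,ds\lesssim|B|+\sigma^{2/3}\lesssim\ell.$$

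Therefore $\mathbb E(\hat f(t)-f(t))^2\lesssim\ell^2/|A|^2$ whenever $|g(t)|>\kappa$. The remaining points have area at most $2\kappa$ and error at most $1$. Integrating over the two phases,
$$R(f,\hat f)\lesssim\kappa+\ell^2/a(f)\lesssim\sigma^{4/3}L^{4/3}/a(f).\qquad\blacksquare$$

**Remark.** Take instead an $\ell\times b$ patch with $b\le\ell$ and $\ell b=8\sigma^2L^2$, and allow an angular error $\gamma$. The same proof, with $\kappa=b+\gamma\ell+C\ell^2$, gives $R\lesssim(b+\gamma\ell+\ell^2)/a(f)$. Square patches give the rate $\sigma L$ of [1, Corollary 1]. For $0<\beta<2/3$, taking $\gamma=O(\sigma^\beta)$ and $\ell=2\sigma^{1-\beta/2}L$ gives the inexact-oracle rate $\sigma^{1+\beta/2}L$ of [1, Corollary 3].

## 3. Complements

Nothing below is needed for Theorem 1. We treat two matters that the proof in [1] does not address: vanishing phases and the border of the square.

We assume $n_\ell\ge n_s$, so that $n_\ell\ge L$. Note that (5) holds for **any** measurable $A\subset S$ and any $c\in[0,1]$.

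### 3.1 Proof of Proposition 2

Here $v\to1/8$. Put $\varepsilon=\ell/L$ and $\eta=\tau\ell$. Both $\varepsilon$ and the diameter of a cell are $o(\eta)$. Fix $t\in S$ with $t_2<\varepsilon-\kappa$, so that $f(t)=1$. We show that $w$ roughly selects the mostly black strip $A=\{s\in S:s_2\le\eta\}$. Let $s\in S$ satisfy $|s-t|>2\ell$.

* Suppose $s_2\le3\eta/4$, and take the grid angle nearest to $\pi/2$. The values $f(t+z)$ and $f(s+z)$ differ only on a horizontal strip of height at most $3\eta/4$. So $\rho\le(3/4+o(1))\tau$.
* Suppose $s_2\ge5\eta/4$, and take any $\theta\in[0,\pi)$. The part $-(5\eta/4-\varepsilon-\ell^2)\le x\le0$ of the patch is white at $t$ and black at $s$. So $\rho\ge(5/4-o(1))\tau$.

In both cases $\Delta\ge(1/4-o(1))\tau$. Since $\rho\le\tau+\Delta$, the bound (1) is at most $\sigma^{1-o(1)}$. There are $O(\sigma^{-2/3})$ angles, so $\mathbb P(w(s)\ne\mathbf 1_A(s))=o(1)$ uniformly in both cases. If $s_2>3\ell$, this probability is at most $\sigma^{5/3}$ by (4).

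Now take expectations in (5), with this $A$ and $c=0$. The variable $\int_AX$ has mean $o(\eta)$ and variance $O(\ell^2\eta)=o(\eta^2)$. By Cauchy–Schwarz, the points outside the band $|s_2-\eta|<\eta/4$ contribute
$$O(\ell^2)+O(\ell\sigma^{1/6-o(1)})+O(\sigma^{5/6})=o(\eta)$$
to the last integral. The three terms come from $|s-t|\le2\ell$, from $s_2\le3\ell$, and from $s_2>3\ell$. The band itself has area $\eta/2$, and $X(s)\sim N(0,v)$ there. Hence
$$\mathbb E\hat f(t)\le\tfrac12(1+\sqrt v)+o(1)<0.7.$$
Thus $R(f,\hat f^D)\ge0.09(\varepsilon-\kappa)\gtrsim\sigma^{2/3}L^{-1/3}$. $\blacksquare$

### 3.2 Proof of Proposition 3

By reflecting the square and exchanging colours, it suffices to bound the risk over the white phase. Let $\alpha$ be its area. Fix $t\in S$ with $g(t)<-\kappa$. All patches below have the oracle angle of $t$. The patch at $t$ is white by (ii). Put $\xi=X-1$.

**The numerator.** Let $U$ be the set of $s\in S$ with $|s-t|>2\ell$ and $g\le2\kappa$ throughout $s+Q_0$. Then $|U|\le\alpha+2\kappa$.

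If $s\notin U$ and $|s-t|>2\ell$, then by (3) all cells beyond one end of $s+Q_0$ are black. So $\rho\ge1/5$ and $\mathbb P(w(s)=1)\le\sigma^4$. As in Step 3,
$$\Big\|\int_{S\setminus U}w\xi\Big\|_2\lesssim\ell^2+\sigma^{8/5}\lesssim\ell^2.$$

On $U$, write $\xi=\mathbb E\xi+Z$. Here $|\mathbb E\xi(s)|$ is the fraction of $s+Q_0$ lying in $\{0\le g\le2\kappa\}$. By Fubini, $\int_U|\mathbb E\xi|\le2\kappa$.

Suppose $s,s'\in U$ have disjoint patches. The distance omits the central cell, so the centred variable $Z(s)$ is independent of $w(s)w(s')Z(s')$. For each $s$, the remaining $s'$ fill an area of at most $4\ell^3$. Thus $\mathbb E(\int_UwZ)^2\le4v\ell^3|U|$. Altogether,
$$\mathbb E\Big(\int_Sw\xi\Big)^2\lesssim\ell^4+\ell^3\alpha.$$

**The denominator.** Let $A_t$ be the set of $s\in S$ with $|s-t|>2\ell$ whose patch is white. By (2), $\|\int_{A_t}(1-w)\|_2\le\sigma^{5/6}|A_t|$. The first inequality in (5) therefore gives
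$$\mathbb E(\hat f(t)-1)^2\lesssim\min\Big\{1,\frac{\ell^4+\ell^3\alpha}{|A_t|^2}\Big\}+\ell^2.\tag{6}$$
If $\alpha\ge6\ell$, then $|A_t|\ge\alpha-3\ell\ge\alpha/2$, and (6) integrates to $O(\ell^2)$.

Suppose now that $\alpha<6\ell$. Then $h<1$ on $[0,1]$, since otherwise $\alpha\ge1/2$. Let $E_M$ be the set of points $t$ as above with $|A_t|\le M$. It suffices to show that
$$|E_M|\le2M+O(\ell^2).\tag{7}$$
Indeed, summing over $M=2^j\ell^2$ then bounds the integral of (6) by a constant times $\ell^2\sum_{j\ge0}2^j4^{-j}$.

To prove (7), assume $E_M\neq\emptyset$. Let $\nu=\inf_{t\in E_M}|h'(t_1)|$, and choose $t\in E_M$ with $|h'(t_1)|\le\nu+\ell$. Let $I\subset[0,1]$ be the set where $h>0$ and $|h'|\ge\nu$. Then $|E_M|\le\int_Ih$.

For $s_1\in I$ we have $|k|\le2|h'(s_1)|+\ell$ in (3). So the patch at $s$ is white whenever $s_2<h(s_1)-\ell|h'(s_1)|-\kappa$. Hence
$$M\ge|A_t|\ge\int_I(h-\ell|h'|)-O(\ell^2)\ge\frac{|E_M|}2-\ell\int_{[0,1]\cap\{0<h<2\ell|h'|\}}|h'|-O(\ell^2).$$

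It remains to show that the last integral is $O(\ell)$. For each sign, the function $\varphi=\max\{0,\min(h,\pm2\ell h')\}$ is Lipschitz with values in $[0,2\ell]$. On $\{0<h<\pm2\ell h'\}$ we have $\varphi'=\pm|h'|$. Almost everywhere else, $|\varphi'|\le2C\ell$. Integrating $\varphi'$ over $[0,1]$ shows that each sign contributes at most $2(C+1)\ell$. This proves (7). The white points with $g\ge-\kappa$ add at most $\kappa$ to the risk. $\blacksquare$

### 3.3 Data on the square only

Take $N=\lceil L^2\rceil$. Following [1, Section 4.1], compare only the noncentral cells with $t+Q\subset S$, and let $m$ be their number. An angle with $m=0$ gives no match. For $s$ within $\ell$ of $\partial S$, allow any rule with $w(s)\in\{0,1\}$ and $\|X(s)\|_{10}=O(1)$, such as $w(s)=X(s)=0$.

*Claim.* If $a_0\le h\le1-a_0$ on $[0,1]$ for a fixed $a_0>0$, both estimators still have risk $O(\sigma^{4/3}L^{4/3})$ over all of $S$.

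*Proof.* Add to $B$ the points within $\ell$ of $\partial S$. Discard the points $t$ within $\ell^2$ of $\partial S$, or within $4\ell$ of a corner of $S$ or an endpoint of the edge. They have area $O(\ell^2)$.

A remaining $t$ that is within $\ell$ of $\partial S$ is that close to only one side, and it satisfies $|g(t)|>2\ell$. Each of its patches therefore has one colour, and the half pointing away from that side lies in $S$. So for every remaining $t$ with $|g(t)|>\kappa$, the half in (i) can be chosen inside $S$.

That half contains at least $N/3$ compared cells. Hence $m\ge N/3$, and $\rho\ge1/3$ against a patch of the opposite colour. Since $v\to1/8$, the fraction in (1) for $\rho=0$ is at least $(16/3-o(1))L$. Thus (2) and (4) still hold, and Step 3 is unchanged. $\blacksquare$

Some restriction on $h$ is again necessary for $\hat f^D$. Take $h\equiv\ell/L$ and $t\in[\ell,1-\ell]\times(\ell^2,\ell/L)$. The nearly vertical truncated patch has $m\ge N/3$, and $\rho=O(1/L)=o(\tau)$ against every black patch. By (1), the bound (4) holds with $A=S$. Step 3 with $c=0$ then gives $\|\hat f^D(t)\|_2\lesssim\ell$, although $f(t)=1$. So the risk is again $\gtrsim\ell/L$.

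Proposition 3 is claimed only for complete patches.

## References

1. A. Maleki, M. Narayan, R. G. Baraniuk, *Anisotropic nonlocal means denoising*, Appl. Comput. Harmon. Anal. 35 (2013); arXiv:1112.0311. Numbering follows the arXiv version.
2. A. P. Korostelev, A. B. Tsybakov, *Minimax Theory of Image Reconstruction*, Lecture Notes in Statistics 82, Springer, 1993.
3. D. L. Donoho, *Wedgelets: nearly minimax estimation of edges*, Ann. Statist. 27 (1999), 859–897.
4. A. Buades, B. Coll, J.-M. Morel, *A review of image denoising algorithms, with a new one*, Multiscale Model. Simul. 4 (2005), 490–530.
5. A. Maleki, M. Narayan, R. G. Baraniuk, *Suboptimality of nonlocal means for images with sharp edges*, Appl. Comput. Harmon. Anal. 33 (2012); arXiv:1111.5867.
6. E. Arias-Castro, J. Salmon, R. Willett, *Oracle inequalities and minimax rates for non-local means and related adaptive kernel-based methods*, SIAM J. Imaging Sci. 5 (2012); arXiv:1112.4434.
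7. L. Birgé, *An alternative point of view on Lepski's method*, in *State of the Art in Probability and Statistics*, IMS Lecture Notes 36 (2001), 113–133.
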